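\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}
\title[Nonexistence of Bigeodesics without Fluctuation Estimates]{Nonexistence of Bigeodesics in Exponential Last Passage Percolation without Fluctuation Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Hoffman and Sly proved that in directed last passage percolation on $\Z^2$ with i.i.d.\ exponential weights, almost surely every bi-infinite geodesic is a horizontal or a vertical line. Their proof, and the later one of Bal\'azs, Busani and Sepp\"al\"ainen, rest on estimates for the fluctuations of geodesics at scale $n^{2/3}$. We give a short, self-contained proof that needs no such estimate and no separate argument for the axial directions. We keep the comparison with stationary processes from the second proof, but send the length of the geodesic to infinity before refining the partition of directions. The law of large numbers then suffices for the comparison, and a window of directions of width $\delta$ contributes at most the product of two $M/M/1$ idle probabilities, each of order $\delta$.
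\end{abstract}

\maketitle

\section{Introduction}

Attach to the vertices of $\Z^2$ independent weights $\xi_v$, exponentially distributed with rate $1$. Write $u\preceq v$ when both coordinates of $v-u$ are nonnegative. In directed last passage percolation (LPP), the passage time between such vertices is
$$T_{u,v}:=\max_{\pi}\sum_{x\in\pi}\xi_x,$$
where $\pi$ runs over the up/right nearest neighbour paths from $u$ to $v$. A maximizing path is called a geodesic.\footnote{We count both endpoints. Leaving out the last one, as in \cite{BHS18}, gives the same geodesics.} If $u\not\preceq v$ we put $T_{u,v}:=-\infty$.

A \emph{bigeodesic} is an up/right path indexed by $\Z$ all of whose finite segments are geodesics. Horizontal and vertical lines have this property for lack of competitors, and are called \emph{trivial}. The purpose of this paper is to give a simple proof of the following theorem of Basu, Hoffman and Sly \cite[Theorem 1]{BHS18}.

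\begin{maintheorem}
\label{t:main}
Almost surely, every bigeodesic of exponential LPP on $\Z^2$ is trivial.
\end{maintheorem}

The only limit theorem we use is the law of large numbers for i.i.d.\ variables. Every fact that we need about the model is proved below.

\subsection{Background}
The question comes from first passage percolation (FPP), where Kesten \cite{Kes86} credits it to Furstenberg. Bigeodesics with a prescribed direction were excluded, under various hypotheses, in \cite{LN96,DH17,AH16} for FPP and in \cite{GRS17} for LPP. The difficulty is to exclude all directions at once. A heuristic of Newman (see \cite{ADH17}) predicts that this can be done when the transversal fluctuation exponent exceeds $1/2$.

Both earlier proofs of Theorem \ref{t:main} that we know of use the value $2/3$ of this exponent. The original one \cite{BHS18} starts from Tracy--Widom convergence and moderate deviation bounds, and studies the coalescence of finite geodesics. Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS20} found a more elementary proof based on stationary LPP, which is the closest to ours. It uses a variance identity, tail bounds for exit points, a coarse graining into blocks of sizes $n^{2/3}$ and $n^{19/24}$, different estimates for opposite and non-opposite blocks, and bounds for random walks whose drift depends on $n$. Both papers need a further argument for the axial directions. Groathouse, Janjigian and Rassoul-Agha \cite{GJR21} carried the method of \cite{BBS20} over to geometric weights, again through an exit point bound at scale $n^{2/3}$.

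For the directed landscape and Brownian LPP, which have exact scaling symmetries, see \cite{Bha24,RS24}. For undirected FPP, Alexander \cite{Ale23} excluded bigeodesics under curvature and fluctuation hypotheses. A recent preprint of OpenAI \cite{OAI26} does so in the plane for nonatomic weights under a moment condition alone, by combining the structure theory of \cite{AH16} with perturbations of the weights.

\subsection{An outline of the argument}
Call an infinite up/right path that ends at the origin $\zero$ a \emph{backward path}, and call $\Z\times\{j\}$ \emph{row $j$}. For a backward path $\gamma$ and $n\ge1$, let $(-x_n(\gamma),-n)$ be the last vertex of $\gamma$ in row $-n$, with $x_n(\gamma):=\infty$ if $\gamma$ does not visit that row. We record the direction of $\gamma$ at depth $n$ by the number $\theta_n(\gamma)\in[0,1]$ defined by
$$x_n(\gamma)=n\,s(\theta_n(\gamma)),\qquad s(\theta):=\Big(\frac{\theta}{1-\theta}\Big)^2,\quad s(1):=\infty .$$
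We never need $\theta_n(\gamma)$ to converge. Let $\ee:=(0,1)$, and for a bigeodesic $\gamma$ through $\zero$ let $\gamma^-$ be its part up to $\zero$. Let $\cA_n$ be the event\footnote{A constraint of the form $\theta_n(\gamma^-)\in I$, with $I$ a nondegenerate interval, involves boundedly many steps of $\gamma$. By K\"onig's lemma, $\cA_n$ and the similar events below are therefore countable intersections of events about finite geodesics, and so are measurable.} that some bigeodesic $\gamma$ passes through $\zero$ and $\ee$ and has $x_n(\gamma^-)\ge n$, that is, $\theta_n(\gamma^-)\ge 1/2$. Theorem \ref{t:main} reduces to the following statement.

\begin{proposition}
\label{p:edge}
We have $\P(\cA_n)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
A non-trivial bigeodesic has a corner. The law of the weights is invariant under translations and under exchanging the coordinates. So it is enough to show that $\P(\cC)=0$, where $\cC$ is the event that some bigeodesic $\gamma$ contains $(-1,0)$, $\zero$ and $\ee$.

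Fix such a $\gamma$ and $n\geq 1$, and write $x=x_n(\gamma^-)$. If $x\ge n$, then $\cA_n$ occurs. If $x<n$, apply the map $(v_1,v_2)\mapsto(v_2,v_1+1)$ to the weights and to $\gamma$. The image of $\gamma$ is a bigeodesic for the new weights and contains $\zero$, $\ee$ and $(-n,1-x)$. The last of these vertices lies above row $-n$, so any vertex of the image in row $-n$ has first coordinate at most $-n$. Hence $\cA_n$ occurs for the new weights. It follows that $\P(\cC)\le2\P(\cA_n)$ for every $n$, and Proposition \ref{p:edge} finishes the proof.
\end{proof}

The idea behind Proposition \ref{p:edge} is as follows. If the geodesic from $u$ to $v$ moves from row $0$ to row $1$ at the origin, then the function
\begin{equation}
\label{e:profile}
k\mapsto \big(T_{u,(k,0)}-T_{u,\zero}\big)+\big(T_{(k,1),v}-T_{\ee,v}\big)
\end{equation}
is nowhere positive. Confine the directions of $u$ and $v$ to windows of a width $\delta$ that \emph{does not depend on $n$}. When $u$ and $v$ are far away, \eqref{e:profile} is with high probability bounded below, on any fixed range of $k$, by a two-sided random walk whose law depends only on the two windows. The two halves of this walk are independent. The chance that a half stays nonpositive forever is exactly the idle probability of an $M/M/1$ queue. The product of the two chances vanishes unless the windows are within $O(\delta)$ of each other, and in that case it is $O(\delta^2)$. Summing over the windows gives $\limsup_n\P(\cA_n)=O(\delta)$, and $\delta$ is arbitrary.

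\subsection*{The axial directions}
These are covered by the same bound. The reduction above turns a nearly vertical path into a nearly horizontal one, which falls in the window containing $\theta=1$. For that window, the weights of row $0$ themselves serve as one half of the comparison walk.

\subsection*{Relation to earlier proofs}
The comparison of \eqref{e:profile} with a two-sided walk, built from two coupled stationary processes in each half plane, is due to \cite{BBS20}, as is the use of the independence of its halves. The coupling is that of Fan and Sepp\"al\"ainen \cite{FS20}. Our contribution is the observation that the comparison still wins against the union bound when $n\to\infty$ is taken first, and that it then handles the axes too. This removes each of the estimates of \cite{BBS20} listed above. Partitions into deterministic windows that are refined only after passing to infinite geodesics also appear, with a different estimate, in \cite{OAI26}.

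The simplification has a price: we get no rate of decay for finite geodesics, where \cite{BHS18} and \cite{BBS20} get $n^{-1/3}$ and $n^{-1/24}$ away from the axes. Nor do we recover the bound of \cite[Theorem 2]{BHS18} on disjoint geodesics.

\subsection*{Organization of the paper}
Section \ref{s:inputs} proves the facts we need about queues and stationary LPP. Section \ref{s:edge} proves Proposition \ref{p:edge}.

\section{Inputs from queueing theory}
\label{s:inputs}

The results of this section are known, and we indicate their sources as we go.

For a sequence $w=(w_k)_{k\in\Z}$ write $w[i,k]:=w_i+\dots+w_k$, which is $0$ if $i>k$. For $f:\Z\to\R$ write $\nabla f_k:=f(k)-f(k-1)$. Let $y^{\pm}:=\max(\pm y,0)$. We denote by $\Exp(\alpha)$ the exponential law of rate $\alpha$, and take $\Exp(0)$ to be the point mass at $+\infty$. An \emph{$\alpha$-sequence} is an i.i.d.\ $\Exp(\alpha)$ sequence indexed by $\Z$. For $\alpha>0$, an \emph{$\alpha$-walk} is a random function $f$ such that $\nabla f$ is an $\alpha$-sequence.

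\subsection{Passage across one row}
Define
\begin{equation}
\label{e:star}
(f\star w)(k):=\sup_{i\le k}\big\{f(i)+w[i,k]\big\}.
\end{equation}
If customer $k$ joins a queue at time $f(k)$ and needs service time $w_k$, then $(f\star w)(k)$ is that customer's departure time. Suppose that $\tilde f:=f\star w$ is finite, and put
\begin{equation}
\label{e:names}
a:=\nabla f,\qquad d:=\nabla\tilde f,\qquad r:=a+w-d,\qquad \Delta_k:=\tilde f(k-1)-f(k),
\end{equation}
\begin{equation}
\label{e:t}
t_k:=\tilde f(k)-f(k)=\sup_{i\le k}\big\{w[i,k]-a[i+1,k]\big\}.
\end{equation}
Then $\Delta_k=t_{k-1}-a_k$, and the recursion $\tilde f(k)=w_k+\max\{\tilde f(k-1),f(k)\}$ gives
\begin{equation}
\label{e:rec}
t_k=w_k+\Delta_k^+,\qquad d_k=w_k+\Delta_k^-,\qquad r_k=a_k-\Delta_k^-=\min(t_{k-1},a_k).
\end{equation}
In particular $t_k$, $d_k$ and $r_k$ depend only on $(a_i,w_i)_{i\le k}$.

The first lemma is a form of Burke's theorem \cite{Bur56}. Its proof by iterating a map of three variables is standard; see \cite{BCS06}.

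\begin{lemma}
\label{l:burke}
Let $0<\alpha<\beta$, let $f$ be an $\alpha$-walk, and let $w$ be a $\beta$-sequence independent of $\nabla f$. Almost surely all the suprema in \eqref{e:star} are attained. Moreover,
\begin{enumerate}
\item[(i)] $d$ is an $\alpha$-sequence, $r$ is a $\beta$-sequence, and the two are independent;
\item[(ii)] for each $k$, $t_k$ has law $\Exp(\beta-\alpha)$ and is independent of $(d_i)_{i\le k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the law of large numbers the terms in \eqref{e:t} tend to $-\infty$ as $i\to-\infty$, so the suprema are attained. By \eqref{e:rec}, $(t_k,d_k,r_k)=\Phi(t_{k-1},a_k,w_k)$, where
$$\Phi(t,a,w):=\big(w+(t-a)^+,\;w+(t-a)^-,\;\min(t,a)\big).$$
The map $\Phi$ is an involution of $(0,\infty)^3$. It is linear with determinant $-1$ on each of $\{t\ge a\}$ and $\{t\le a\}$, and it preserves $t+w$ and $a+w$. Hence it preserves the law $\Exp(\beta-\alpha)\otimes\Exp(\alpha)\otimes\Exp(\beta)$, whose density is proportional to $e^{-(\beta-\alpha)(t+w)-\alpha(a+w)}$.

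Let $\tau\sim\Exp(\beta-\alpha)$ be independent of $(a,w)$, and run the recursion for $t$ from an index $j<k$ with $\tau$ in place of $t_j$. Its value at index $k$ has law $\Exp(\beta-\alpha)$ and equals
$$\max\Big\{\tau+w[j+1,k]-a[j+1,k],\ \max_{j<i\le k}\big(w[i,k]-a[i+1,k]\big)\Big\}.$$
This tends to $t_k$ almost surely as $j\to-\infty$. So $t_k\sim\Exp(\beta-\alpha)$ for every $k$.

Now fix $j<k$. The variable $t_j$ is independent of $(a_i,w_i)_{i>j}$. Applying $\Phi$ at $i=j+1,\dots,k$ in turn shows that $t_k,d_{j+1},\dots,d_k,r_{j+1},\dots,r_k$ are independent and have the stated laws. As $j$ and $k$ are arbitrary, (i) and (ii) follow.
\end{proof}

The classical formula for the idle probability is our only random walk estimate.

\begin{lemma}
\label{l:idle}
Let $\alpha\ge0$ and $\beta>0$. If $a$ is an $\alpha$-sequence and $w$ is an independent $\beta$-sequence, then
$$\P\big(w[1,k]\le a[1,k]\text{ for all }k\ge1\big)=(1-\alpha/\beta)^+.$$
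\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial. If $0<\alpha<\beta$, then by \eqref{e:t} the variable $\sup_{k\ge1}(w[1,k]-a[1,k])$ has the law of $t_0-a_1$. Since $t_0\sim\Exp(\beta-\alpha)$ and $a_1\sim\Exp(\alpha)$ are independent, $\P(t_0\le a_1)=(\beta-\alpha)/\beta$. Finally, rescaling $a$ shows that the probability is nonincreasing in $\alpha$, so it vanishes for $\alpha\ge\beta$.
\end{proof}

The next lemma is deterministic. It is the identity behind \cite[Lemma 4.4]{FS20}, and is a two-row version of the invariance of passage times under the RSK correspondence \cite{NY04,DOV22}.

\begin{lemma}
\label{l:swap}
In the notation \eqref{e:names}, we have $(h\star a)\star w=(h\star r)\star d$ for every $h:\Z\to\R$.
\end{lemma}

\begin{proof}
It suffices to show, for $i\le k$, that $a[i,j]+w[j,k]$ and $r[i,j]+d[j,k]$ have the same maximum over $j\in\{i,\dots,k\}$. Put $M:=\tilde f(k)-f(i-1)$, so that $a[i,j]+d[j,k]=M-\Delta_j$. By \eqref{e:rec},
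$$a[i,j]+w[j,k]=M-\Delta_j^+-\sum_{j<l\le k}\Delta_l^-,\qquad r[i,j]+d[j,k]=M-\Delta_j^+-\sum_{i\le l<j}\Delta_l^-.$$
If none of $\Delta_i,\dots,\Delta_k$ is negative, the two expressions agree for every $j$. Otherwise both have maximum $M$, attained respectively at the last and at the first $j$ with $\Delta_j<0$.
\end{proof}

\subsection{Stationary passage times}
Let $\xi^j:=(\xi_{(k,j)})_{k\in\Z}$ be the weights of row $j$. For $n\geq 1$ define
\begin{equation}
\label{e:Pn}
P_nf(k):=\sup_{z\le k}\big\{f(z)+T_{(z,-n),(k,0)}\big\}=(f\star\xi^{-n}\star\dots\star\xi^{0})(k),
\end{equation}
where the operations are performed from left to right. Let $0<\rho<1$ and let $f$ be a $\rho$-walk independent of $\xi$. Applying Lemma \ref{l:burke} to one row after another, we see that $P_nf$ is a $\rho$-walk and that the supremum in \eqref{e:Pn} is attained. Let $Z_n(f,k)$ be the largest maximizer. We need its position only to first order, and find it by perturbing the parameter of $f$, a device from \cite{CG06,BCS06}.

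\begin{lemma}
\label{l:exit}
For $f$ as above and fixed $k\in\Z$, we have $Z_n(f,k)/n\to-s(\rho)$ in probability.
\end{lemma}

\begin{proof}
We may assume $f(0)=0$. The difference $P_nf(k)-f(k)$ is the sum of the variables $t_k$ of the $n+1$ rows, each of law $\Exp(1-\rho)$. These are independent. Indeed, by Lemma \ref{l:burke}(ii), the variable $t_k$ of a row is independent of the pair consisting of that row's $(d_i)_{i\le k}$ and the weights of the higher rows, and this pair determines the variables $t_k$ of the higher rows. Thus $P_nf(k)/n\to1/(1-\rho)$ in probability.

For $c>\rho$ the function $cf$ is a $(\rho/c)$-walk, so likewise $P_n(cf)(k)/n\to\varphi(c):=c/(c-\rho)$. Taking $z=Z_n:=Z_n(f,k)$ in the supremum that defines $P_n(cf)(k)$ gives
$$(c-1)f(Z_n)\le P_n(cf)(k)-P_nf(k).$$
Divide by $n$, let $n\to\infty$, and then let $c\to1$ from either side. This shows that $f(Z_n)/n\to\varphi'(1)=-\rho/(1-\rho)^2$ in probability. The lemma follows because $f$ is increasing and $f(\lfloor yn\rfloor)/n\to y/\rho$ almost surely for every $y\in\R$.
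\end{proof}

Finally we couple two walks as in \cite{FS20}. The resulting independence property appears in \cite[Theorem 3.1]{BBS20}.

\begin{lemma}
\label{l:pair}
Let $0<\lambda<\rho<1$. There are a $\rho$-walk $f$ and a $\lambda$-walk $g$, with $(f,g)$ independent of $\xi$, such that for every $n$ the families $\big((\nabla P_ng)_k\big)_{k\le0}$ and $\big((\nabla P_nf)_k\big)_{k\ge1}$ are independent.
\end{lemma}

\begin{proof}
Call a triple $(f,g,h)$ \emph{linked} if $f$ is a $\rho$-walk, $h$ is a $\lambda$-walk, $\nabla f$ and $\nabla h$ are independent, and $g=h\star\nabla f$. In that case $g$ is a $\lambda$-walk by Lemma \ref{l:burke}. Also $(\nabla g_k)_{k\le0}$ is a function of $(\nabla h_k,\nabla f_k)_{k\le0}$, and so is independent of $(\nabla f_k)_{k\ge1}$.

Let $(f,g,h)$ be linked, let $w$ be an independent $1$-sequence, and define $d,r$ from $f$ and $w$ by \eqref{e:names}. Lemma \ref{l:swap} gives
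$$g\star w=(h\star r)\star d=(h\star r)\star\nabla(f\star w).$$
By Lemma \ref{l:burke}(i), the sequences $\nabla h$, $r$ and $d$ are independent, of rates $\lambda$, $1$ and $\rho$. So $h\star r$ is a $\lambda$-walk whose increments are independent of $d$, and the triple $(f\star w,\,g\star w,\,h\star r)$ is linked.

Start from a linked triple independent of $\xi$ and apply this step with $w=\xi^{-n},\dots,\xi^0$ in turn. Then $P_nf$ and $P_ng$ are the first two members of a linked triple, which proves the lemma.
\end{proof}

\section{A bigeodesic through a given edge is unlikely}
\label{s:edge}

We now prove Proposition \ref{p:edge}. For $0\le\lambda<\rho\le1$, let $\mu_{\lambda,\rho}$ be the law of the random function $H$ on $\Z$ given by
$$H(k)=w[1,k],\qquad H(-k)=-a[1,k]\qquad(k\ge0),$$
where $w$ is a $\rho$-sequence and $a$ is an independent $\lambda$-sequence. If $\lambda=0$, then $H=-\infty$ on the negative integers. The key lemma says that one function with this law gives a lower bound for all backward paths in a window of directions simultaneously.

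\begin{lemma}
\label{l:compare}
Let $0\le\lambda<\rho\le1$ and let $I\subseteq[\lambda,\rho]$ be a closed interval. Assume that $\lambda\notin I$ if $\lambda>0$, and that $\rho\notin I$ if $\rho<1$. There are random functions $H_n$ of law $\mu_{\lambda,\rho}$, determined by the rows $(\xi^j)_{j\le0}$ and by auxiliary variables independent of $\xi$, with the following property. For each fixed $K$, with probability tending to $1$ as $n\to\infty$, for every backward path $\gamma$ with $\theta_n(\gamma)\in I$ and every $|k|\le K$ there is a vertex $u\in\gamma$ such that
\begin{equation}
\label{e:compare}
H_n(k)\le T_{u,(k,0)}-T_{u,\zero}.
\end{equation}
\end{lemma}

We first deduce the proposition and then return to the lemma.

\begin{proof}[Proof of Proposition \ref{p:edge}]
Fix an even integer $m\geq 2$, and for $1\le i\le m$ put
$$I_i:=\Big[\frac{i-1}{m},\frac{i}{m}\Big],\qquad\lambda_i:=\frac{\max(i-2,0)}{m},\qquad\rho_i:=\frac{\min(i+1,m)}{m}.$$
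Each triple $(\lambda_i,\rho_i,I_i)$ satisfies the hypotheses of Lemma \ref{l:compare}.

The reflection $v\mapsto\ee-v$ exchanges the rows $j\le0$ with the rows $j\ge1$, and takes $(k,1)$ to $(-k,0)$. If $\gamma$ is a bigeodesic through $\zero$ and $\ee$, the reflection turns the part of $\gamma$ from $\ee$ onwards into a backward path, which we call $\gamma^+$. Let $\cA_n^{i,j}$ be the event that some such $\gamma$ has $\theta_n(\gamma^-)\in I_i$ and $\theta_n(\gamma^+)\in I_j$. Then
\begin{equation}
\label{e:union}
\cA_n\subseteq\bigcup_{m/2<i\le m}\ \bigcup_{1\le j\le m}\cA_n^{i,j}.
\end{equation}

Fix $i$, $j$ and $K$. Apply Lemma \ref{l:compare} to the weights $\xi$ with $(\lambda_i,\rho_i,I_i)$, and to the reflected weights with $(\lambda_j,\rho_j,I_j)$, using independent auxiliary variables. The two applications involve disjoint sets of rows. They therefore give independent functions $H_n\sim\mu_{\lambda_i,\rho_i}$ and $H_n'\sim\mu_{\lambda_j,\rho_j}$.

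Suppose that the conclusions of both applications hold and that $\cA_n^{i,j}$ occurs, with bigeodesic $\gamma$. For each $|k|\le K$ there are then vertices $u\preceq\zero$ and $v\succeq\ee$ of $\gamma$ such that
$$H_n(k)+H_n'(-k)\le\big(T_{u,(k,0)}+T_{(k,1),v}\big)-\big(T_{u,\zero}+T_{\ee,v}\big).$$
The first bracket is at most $T_{u,v}$. The second equals $T_{u,v}$, because $\gamma$ is a bigeodesic. So the right side is nonpositive. The law of $(H_n,H_n')$ does not depend on $n$; writing $(H,H')$ for a pair with this law, we obtain
$$\limsup_{n\to\infty}\P(\cA_n^{i,j})\le\P\big(H(k)+H'(-k)\le0\text{ for all }|k|\le K\big).$$

Now let $K\to\infty$. The conditions with $k\ge1$ say that the partial sums of a $\rho_i$-sequence never exceed those of a $\lambda_j$-sequence. The conditions with $k\le-1$ say that the partial sums of a $\rho_j$-sequence never exceed those of a $\lambda_i$-sequence. The four sequences are independent, so Lemma \ref{l:idle} gives
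\begin{equation}
\label{e:product}
\limsup_{n\to\infty}\P(\cA_n^{i,j})\le\frac{(\rho_i-\lambda_j)^+\,(\rho_j-\lambda_i)^+}{\rho_i\,\rho_j}.
\end{equation}

Suppose that $i>m/2$ and that the right side of \eqref{e:product} is not zero. Then $|i-j|\le2$, which leaves at most $5m/2$ pairs and forces $\rho_i,\rho_j\ge1/2$. The two factors in the numerator add up to $(\rho_i-\lambda_i)+(\rho_j-\lambda_j)\le6/m$, so their product is at most $9/m^2$. By \eqref{e:union},
$$\limsup_{n\to\infty}\P(\cA_n)\le\frac{5m}{2}\cdot\frac{36}{m^2}=\frac{90}{m}.$$
Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:compare}}
The lemma follows from Lemma \ref{l:exit}, Lemma \ref{l:pair} and the usual path crossing argument.

\begin{proof}
Suppose first that $0<\lambda<\rho<1$. Take $f$ and $g$ from Lemma \ref{l:pair} and set
$$H_n(k):=\begin{cases}P_nf(k)-P_nf(0),&k\ge0,\\ P_ng(k)-P_ng(0),&k<0.\end{cases}$$
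Since $P_nf$ is a $\rho$-walk and $P_ng$ is a $\lambda$-walk, Lemma \ref{l:pair} shows that $H_n$ has law $\mu_{\lambda,\rho}$. We have $s(\lambda)<s(\min I)$ and $s(\max I)<s(\rho)$. So by Lemma \ref{l:exit}, with probability tending to $1$,
\begin{equation}
\label{e:good}
Z_n(f,k)\le-n\,s(\max I)\quad\text{and}\quad Z_n(g,-k)\ge-n\,s(\min I)\qquad\text{for }1\le k\le K.
\end{equation}

Assume \eqref{e:good}, and let $\gamma$ be a backward path with $\theta_n(\gamma)\in I$. For $k=0$ take $u=\zero$. For $0<|k|\le K$, let $F:=f$ if $k>0$ and $F:=g$ if $k<0$. Put $z:=Z_n(F,k)$, and let $\pi$ be a geodesic from $(z,-n)$ to $(k,0)$. We claim that $\pi$ meets $\gamma$.
\begin{itemize}
\item If $k>0$, then $z\le-x_n(\gamma)$. So $\pi$ starts weakly to the left of the vertex $(-x_n(\gamma),-n)$ of $\gamma$ and ends to the right of $\zero$.
\item If $k<0$ and $x_n(\gamma)<\infty$, then $z\ge-x_n(\gamma)$. So $\pi$ starts weakly to the right of that vertex and ends to the left of $\zero$.
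\item If $k<0$ and $x_n(\gamma)=\infty$ (which will arise only for $\rho=1$), then $\gamma$ stays above row $-n$. So it crosses the rectangle $[z,k]\times[-n,0]$ from left to right, while $\pi$ crosses it from bottom to top.
\end{itemize}
In each case planarity gives a common vertex $u$. Following $\pi$ up to $u$, and then a geodesic to $(k,0)$ or to $\zero$, we find
\begin{align*}
P_nF(k)&=F(z)+T_{(z,-n),u}-\xi_u+T_{u,(k,0)},\\
P_nF(0)&\ge F(z)+T_{(z,-n),u}-\xi_u+T_{u,\zero}.
\end{align*}
Subtracting gives \eqref{e:compare}.

If $\lambda=0$ or $\rho=1$, the corresponding half of $H_n$ needs no auxiliary walk. When $\lambda=0$, we discard $g$ and set $H_n(k):=-\infty$ for $k<0$. When $\rho=1$, we discard $f$ and set $H_n(k):=\xi^0[1,k]$ for $k\geq 0$. On such a half, \eqref{e:compare} holds with $u=\zero$. A remaining half is defined and treated as above, using any walk of the required rate that is independent of $\xi$ and the corresponding half of \eqref{e:good}. The two halves are still independent. This is clear if $\lambda=0$, and if $0<\lambda<\rho=1$ it holds because $P_ng(k)$ for $k\le0$ involves no weight to the right of the vertical axis. Hence $H_n$ has law $\mu_{\lambda,\rho}$ in these cases too.
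\end{proof}

\begin{thebibliography}{99}

\bibitem{AH16} D.~Ahlberg and C.~Hoffman. Random coalescing geodesics in first-passage percolation. arXiv:1609.02447, 2016.

\bibitem{Ale23} K.~S. Alexander. Geodesics, bigeodesics, and coalescence in first passage percolation in general dimension. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{ADH17} A.~Auffinger, M.~Damron and J.~Hanson. \emph{50 Years of First-Passage Percolation}. University Lecture Series 68, Amer. Math. Soc., 2017.

\bibitem{BBS20} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen. Non-existence of bi-infinite geodesics in the exponential corner growth model. \emph{Forum Math. Sigma} 8:e46, 2020. arXiv:1909.06883.

\bibitem{BCS06} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11:1094--1132, 2006.

\bibitem{BHS18} R.~Basu, C.~Hoffman and A.~Sly. Nonexistence of bigeodesics in integrable models of last passage percolation. arXiv:1811.04908, 2018.

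\bibitem{Bha24} M.~Bhatia. Duality in the directed landscape and its applications to fractal geometry. \emph{Int. Math. Res. Not.}, 2024.

\bibitem{Bur56} P.~J. Burke. The output of a queuing system. \emph{Operations Res.} 4:699--704, 1956.

\bibitem{CG06} E.~Cator and P.~Groeneboom. Second class particles and cube root asymptotics for Hammersley's process. \emph{Ann. Probab.} 34:1273--1295, 2006.

\bibitem{DH17} M.~Damron and J.~Hanson. Bigeodesics in first-passage percolation. \emph{Comm. Math. Phys.} 349:753--776, 2017.

\bibitem{DOV22} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229:201--285, 2022.

\bibitem{FS20} W.-T.~L. Fan and T.~Sepp\"al\"ainen. Joint distribution of Busemann functions in the exactly solvable corner growth model. \emph{Probab. Math. Phys.} 1:55--100, 2020. arXiv:1808.09069.

\bibitem{GRS17} N.~Georgiou, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Geodesics and the competition interface for the corner growth model. \emph{Probab. Theory Related Fields} 169:223--255, 2017.

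\bibitem{GJR21} S.~Groathouse, C.~Janjigian and F.~Rassoul-Agha. Non-existence of non-trivial bi-infinite geodesics in geometric last passage percolation. arXiv:2112.00161, 2021.

\bibitem{Kes86} H.~Kesten. Aspects of first passage percolation. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, 125--264. Springer, 1986.

\bibitem{LN96} C.~Licea and C.~M. Newman. Geodesics in two-dimensional first-passage percolation. \emph{Ann. Probab.} 24:399--410, 1996.

\bibitem{NY04} M.~Noumi and Y.~Yamada. Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions. \emph{Adv. Stud. Pure Math.} 40:371--442, 2004.

\bibitem{OAI26} OpenAI. No bigeodesics in planar first-passage percolation. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{RS24} F.~Rassoul-Agha and M.~Sweeney. Shocks and instability in Brownian last-passage percolation. arXiv:2407.07866, 2024.

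\end{thebibliography}

\end{document}
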